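# On linear families of potentials whose flows are integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Riemannian manifolds carrying a vector space of potentials, each of which is integrable by first integrals polynomial in the momenta, of arbitrary degree. If the space is large enough, then the metric is of Stäckel type and all the potentials separate in the same coordinates. On a surface, six coupling constants are enough, and five are not. As an application we prove a converse to Kiyohara's construction of Kähler–Liouville manifolds. We also find a toric variety on which no Kähler metric with a prescribed compact symmetry group has an integrable geodesic flow, although a Hermitian one does.

**Contents**

Introduction
Notations and preliminary remarks
1. Passage to the tangent space
2. Structure of the spaces $U_d$
3. Construction of quadratic integrals
4. The case where $r=2$
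5. Toric bundles

## Introduction

Let $(\varphi_{ij}(\xi_i))$ be an invertible $r\times r$ matrix whose $i$-th row depends only on $\xi_i$, and let $(\varphi^{ji})$ be its inverse. Stäckel found that the functions
$$F_j=\sum_i\varphi^{ji}\left(\tfrac12p_i^2+f_i(\xi_i)\right)\qquad(1\le j\le r)\tag{0.1}$$
are in involution, whatever the functions $f_i$ may be (cf. [4]). Thus the metric with $g^{ii}=\varphi^{1i}$ carries a large vector space of integrable potentials. The Kähler–Liouville manifolds of Kiyohara [14] follow this model, in that their integrals are assumed to be quadratic and simultaneously normalizable.

For a single system that assumption is a real restriction, since integrals of arbitrarily high degree occur already on the 2-sphere [15]. It remains a restriction for some families. Inozemtsev's potential
$$A\big(\wp(x-y)+\wp(x+y)\big)+\sum_{j=0}^3C_j\big(\wp(x+\omega_j)+\wp(y+\omega_j)\big)$$
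depends linearly on five constants, and its second integral has degree four ([12], [20]). In this paper we shall show that the assumption becomes a theorem when there are enough linear parameters.

The definitions are as follows. Let $(N,g)$ be a connected smooth Riemannian manifold of dimension $r\ge2$, and put $T=\frac12|p|^2$. We call $T+V$ *integrable* if it has finitely many first integrals, polynomial in the momenta, whose differentials have an isotropic common kernel on a dense subset of $T^*N$. This includes Liouville integrability and non-commutative integrability.

Let $\mathcal V$ be a finite-dimensional space of smooth functions on $N$ containing the constants. We call $\mathcal V$ an *integrable family* if $T+V$ is integrable for all $V$ in a non-meagre subset of $\mathcal V$. Nothing is assumed about the degrees of the integrals or their dependence on $V$. We call $\mathcal V$ *separable* if near each point of an open dense set there are coordinates and a matrix $(\varphi_{ij})$ for which every $T+V$ has the form $F_1$ in (0.1).

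Finally, let $U_d(x)$ be the space of Taylor terms of degree $d$ at $x$ of those $V\in\mathcal V$ whose terms of lower degree vanish. It consists of forms of degree $d$ on $T_xN$.

Our results are the following.

**1 (Theorem 3.5).** *Let $\mathcal V$ be an integrable family. If $U_4(x)$ contains $r$ algebraically independent forms for all $x$ in a dense set, then $\mathcal V$ is separable.*

Locally, every Stäckel metric has such a family: take for the $f_i$ all polynomials of degree at most four. So the result 1 characterizes Stäckel metrics. On a surface only the dimension of the family matters.

**2 (Theorem 4.3).** *Let $r=2$. An integrable family whose restriction to every non-empty open set has dimension at least seven is separable.*

The bound is sharp, as is shown by the polynomials of degree at most two on $\mathbf R^2$. Apart from the additive constant, Inozemtsev's potential therefore has as many linear coupling constants as a non-separable integrable system on any surface can have.

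Large linear families arise in Kähler geometry. Let $M$ be a toric bundle over $(\mathbf CP^1)^m$ whose fibre has complex dimension $r\ge2$, and put $G=SU(2)^m\times U(1)^r$. For a $G$-invariant Kähler metric, the sizes $\ell_1,\dots,\ell_m$ of the base factors are affine functions on the moment polytope of the fibre.

**3 (Theorem 5.3).** *Suppose that $m\ge r4^r$ and that any $r+1$ of $1,\ell_1,\dots,\ell_m$ are linearly independent. If the geodesic flow is integrable, then the metric is locally Kähler–Liouville on an open dense set. Moreover, the points $[1],[\ell_1],\dots,[\ell_m]$ lie on a rational normal curve.*

The last condition is the one met in [14], where the sizes have the form $\pm\prod_\nu(h_\nu+e_a)$.

**4 (Theorem 5.4).** *There is a toric $\mathbf CP^2$-bundle over $(\mathbf CP^1)^6$ on which no $G$-invariant Kähler metric, in any Kähler class, has an integrable geodesic flow. It carries a $G$-invariant Hermitian metric whose geodesic flow is integrable.*

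This obstruction is not topological, so it is not detected by the recent theorem that analytic integrability forces zero entropy and rational ellipticity ([5], [16]).

The classical converses to Stäckel's theorem assume that the integrals are quadratic ([13], [1]). The classifications known to us that allow higher degrees fix the metric, and also fix either the degree of the integral ([11], [20]) or the class of potentials ([17], [18]).

We use several ideas of others:

- Passing to leading terms goes back to Ziglin [22], and is applied to potentials in [11].
- The exclusion of negative Hessian eigenvalues is due to Yoshida [21] and to Morales-Ruiz and Ramis [18].
- Third variational equations were applied to a degenerate Hénon–Heiles system in [19].
- Castelnuovo's lemma enters as it does in web geometry [6].

We do not treat integrals that are not polynomial, Kähler metrics without symmetry, or, for $r\ge3$, families that fail the hypothesis of the result 1.

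The paper is arranged as follows. In Section 1 we magnify a neighborhood of a point, and show that every element of $\bigoplus U_d$ is an integrable potential on Euclidean space. In Section 2 we deduce that $U_4$ is diagonal. In Section 3 we go back from the Euclidean limit to $N$, and prove the result 1. Sections 4 and 5 contain the remaining results.

## Notations and preliminary remarks

All first integrals are polynomial in the momenta. Differentials are taken in positions and momenta, never in parameters. First integrals $F_1,\dots,F_k$ form a *complete system* if $dF_1\wedge\dots\wedge dF_k\ne0$ and the matrix $(\{F_i,F_j\})$ has rank at most $2(k-r)$. For independent functions, the rank condition means that the common kernel of the differentials is isotropic. It therefore persists when further independent integrals are added. We use the same term for polynomials and formal series, ranks being taken over the field of fractions.

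We need four known facts.

**(A)** *Let a polynomial Hamiltonian on $\mathbf C^{2r}$, possibly depending polynomially on a parameter $\alpha$, have a complete system of polynomial integrals. Regard $\alpha$ as a variable with $\dot\alpha=0$. Then the Galois group of the variational equation of any order, along any non-stationary solution, has abelian identity component.*

This is [3], Theorem 1, whose hypothesis is checked as follows. Enlarge the system to a maximal independent one. Then the Hamiltonian and the brackets $\{F_i,F_j\}$ are algebraic over the $F_i$ and $\alpha$. The tangent spaces of the level sets are spanned by rational fields $\sum a_iX_{F_i}$, with $a_i$ rational in the brackets. Locally these fields, and the given one, are combinations of Hamiltonian fields of Casimir functions, with coefficients constant on level sets. Hence they commute. Recall also that the Galois group contains the monodromy group.

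**(B)** *Let $d\ge3$, and let $\phi$ be a solution of $\ddot\phi=-\phi^{d-1}$ with non-zero energy. If the Galois group of $\ddot\eta=-\lambda\phi^{d-2}\eta$ has abelian identity component, then $\lambda\ge0$.*

Indeed, $\lambda$ then belongs to the table in [18], all of whose entries for $d\ge3$ are non-negative.

**(C)** *The Killing equation is of finite type.* If $F$ has degree $j$ in the momenta, its derivatives of order $j+1$ are linear expressions in its derivatives of lower order and in the derivatives of $\{T,F\}$. Thus Killing tensors of degree $j$ are the parallel sections of a connection on a bundle of finite rank.

**(D)** *Let $K_1=\mathrm{id},K_2,\dots,K_r$ be Killing tensors of degree two that are in involution, pointwise linearly independent and simultaneously diagonalizable. Suppose that $d(K_j\,dV)=0$ for all $j$ and all $V\in\mathcal V$. Then $\mathcal V$ is separable* ([13], [1], [4]).

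Conversely, in separating coordinates every $V\in\mathcal V$ satisfies equations
$$L_{ij}V:=\partial_i\partial_jV-b_{ij}\partial_iV-b_{ji}\partial_jV=0\qquad(i\ne j),\tag{0.2}$$
where the $b_{ij}$ do not depend on $V$.

## 1. Passage to the tangent space

Until the end of Section 4, $\mathcal V$ is an integrable family. Let $N^0$ be the open dense set where the ranks of the jet maps $V\mapsto j^d_xV$ $(d\le4)$ are locally constant.

**Lemma 1.1.** *Let $x\in N^0$ and $1\le d\le4$. The partial derivatives of any element of $U_d(x)$ belong to $U_{d-1}(x)$. If $U_d(x)=0$, then the restriction of $\mathcal V$ to a small neighborhood of $x$ has dimension $\sum_{j<d}\dim U_j(x)$.*

*Proof.* The spaces $\mathcal V_d(x)=\ker j_x^{d-1}$ $(d\le5)$ form vector bundles near $x$. Let $x\mapsto V_x$ be a section of $\mathcal V_d$ with leading form $P$. Differentiate $j_x^{d-1}V_x=0$ in a direction $w$. We find that the derivative of the section lies in $\mathcal V_{d-1}(x)$, and that its term of degree $d-1$ is $-\partial_wP$.

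If $U_d=0$, then $\mathcal V_d=\mathcal V_{d+1}$. This subspace is therefore locally constant, and its elements vanish near $x$. ∎

Let $h=(h_a)$ be linear coordinates on $\mathcal V$. We call $x_0\in N^0$ *good* if $T+V$ has a complete system in $\mathbf R[[x-x_0]][p,h]$.

**Lemma 1.2.** *Good points are dense.*

*Proof.* Suppose that $T+V$ is integrable. The maximal rank of the given differentials on $T_x^*N$ is locally constant for $x$ in an open dense set. At such a point, the Taylor series of some of the integrals form a complete system. Using a countable dense set of points, we find in any open set a point $x_0$ and a number $D$ with the following property: for a non-meagre set of $V$, there is a formal complete system of degree at most $D$ at $x_0$.

Write a formal integral as $F=\sum_{j\le D}F_j$ according to the degree in $p$. The equations are $\{T,F_j\}+\{V,F_{j+2}\}=0$. Let $s$ be the finite vector formed by the $j$-jets of the $F_j$. By (C) and descending induction on $j$, every Taylor coefficient of $F$ is linear in $s$, with coefficients polynomial in $h$ of bounded degree. The remaining equations form a linear system for $s$ with coefficients in $\mathbf R[h]$.

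Take a basis over $\mathbf R(h)$ of its solutions, with polynomial entries. This gives integrals in $\mathbf R[[x-x_0]][p,h]$ which span all formal integrals of degree at most $D$, for $h$ outside a proper algebraic set. Choose among them a maximal set with independent differentials. It satisfies the rank condition for a Zariski dense set of $h$, hence identically. ∎

Put $R=\mathbf R[y,p,h]$, where $y=(y_1,\dots,y_r)$. The next lemma is a form of Ziglin's.

**Lemma 1.3.** *Let $F_1,\dots,F_k\in R((\epsilon))$ have independent differentials. Then there are $G_1,\dots,G_k\in R[[\epsilon]]$, polynomial in the $F_i$, $h$ and $\epsilon^{\pm1}$, whose constant terms have independent differentials. The bracket matrix of these constant terms has rank at most that of $(\{F_i,F_j\})$.*

*Proof.* We may assume that $F_i\in R[[\epsilon]]$. Suppose that $\bigwedge dF_i$ has positive order in $\epsilon$. Then the constant terms $F_i^0$ are algebraically dependent over $\mathbf R(h)$. Take a relation $\Phi(F^0,h)=0$ of least degree, so that $\partial_i\Phi(F^0,h)\ne0$ for some $i$. Replacing $F_i$ by $\Phi(F,h)/\epsilon$ lowers the order of the wedge product by one, and we can repeat. The last assertion follows from the chain rule. ∎

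Fix a good point $x_0$, and coordinates centered there with $g_{ij}(0)=\delta_{ij}$. Choose some linearly independent forms $P_a\in U_{d_a}(x_0)$, and functions $V_a\in\mathcal V$ with these leading forms. Put $e_a=d_a$. Complete the $V_a$ to a basis of $\mathcal V$, and put $e_a=-1$ for the added elements.

We substitute $x=\epsilon y$ and replace $h_a$ by $\epsilon^{-e_a}h_a$. The Poisson bracket only changes by a constant factor, and the Hamiltonian becomes
$$H=\tfrac12\sum g^{ij}(\epsilon y)p_ip_j+\sum h_a\epsilon^{-e_a}V_a(\epsilon y)\in R[[\epsilon]].\tag{1.1}$$
It has a complete system in $R((\epsilon))$. Its constant term is $H_0=\frac12|p|^2+\sum h_aP_a$, the sum being over the chosen forms only.

**Proposition 1.4.** *For any $P,P'\in\bigoplus_dU_d(x_0)$, the Hamiltonian $\frac12|p|^2+P+\alpha P'$ has a complete system of integrals polynomial in $(y,p,\alpha)$.*

*Proof.* Choose the $P_a$ so that $P=\sum h_a^0P_a$ and $P'=\sum h_a^1P_a$. By Lemma 1.3, $H_0$ has a complete system in $R$. Substitute $h=h^0+\alpha h^1+\epsilon h'$ and apply Lemma 1.3 again, with parameters $(\alpha,h')$. The limit Hamiltonian is the required one and does not contain $h'$. Give $h'$ a generic value. ∎

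## 2. Structure of the spaces $U_d$

In this section $U_d=U_d(x_0)$ for a good point $x_0$. For a space of forms we denote the map $P\mapsto\nabla P(v)\in\mathbf R^r$ by $\gamma_v$. It is surjective for generic $v$ if and only if the space contains $r$ algebraically independent forms.

**Lemma 2.1.** *Let $d\ge3$, $P\in U_d$ and $\nabla P(v)=v\ne0$. Then $\operatorname{Hess}P(v)\ge0$.*

*Proof.* The curve $y=\phi(t)v$ is a solution when $\ddot\phi=-\phi^{d-1}$. Its variational equation splits into the equations in (B), where $\lambda$ runs over the eigenvalues of $\operatorname{Hess}P(v)$. Apply Proposition 1.4, (A) and (B). ∎

**Lemma 2.2.** *If $d\ge3$ and $\gamma_v$ is surjective on $U_d$ for generic $v$, then $\dim U_d=r$.*

*Proof.* For generic $v$ take $P_1\in U_d$ with $\nabla P_1(v)=v$. If $P\in\ker\gamma_v$, then Lemma 2.1 applies to $P_1+tP$ for all real $t$. Hence $\operatorname{Hess}P(v)=0$.

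Let $v\mapsto P_v$ be a section of the bundle $\ker\gamma_v$. Differentiating $\nabla P_v(v)=0$, we see that the derivative of the section again lies in $\ker\gamma_v$. So this subspace is locally constant. Its elements have zero gradient on an open set, and hence vanish. ∎

**Lemma 2.3.** *Let $W$ be a space of quartic forms whose partial derivatives lie in $U_3$. Suppose that $\gamma_e$ is bijective on $U_3$ and on $W$ for some $e$. Then $U_3$ is spanned by $y_1^3,\dots,y_r^3$ in suitable orthonormal coordinates.*

*Proof.* We regard forms as symmetric multilinear functions. Define a product $uw$ on $\mathbf R^r$ by
$$P(e,e,uw)=P(e,u,w)\qquad(P\in U_3).$$
It is commutative and has the unit $e$. For $Q\in W$, applying the definition to the derivatives of $Q$ gives
$$Q(e,z,u,w)=Q(e,e,z,uw)=Q(e,e,e,z(uw)).$$
Hence $z(uw)$ is symmetric in $z,u,w$, and the product is associative. The map $Q\mapsto Q(e,\cdot,\cdot,\cdot)$ is a bijection $W\to U_3$. So $U_3$ consists of the forms $y\mapsto\lambda(y^3)$, with $\lambda$ an arbitrary linear functional.

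For invertible $v$ put $P(y)=\frac13\langle v,v^{-2}y^3\rangle$. Then $\nabla P(v)=v$, and the Hessian at $v$ takes the value $2\langle v,vu^2\rangle$ on the vector $vu$. By Lemma 2.1 and continuity,
$$\langle v,vu^2\rangle\ge0\qquad\text{for all }u,v.\tag{2.1}$$

Suppose that $u^2=0$. Replacing $u$ by $e+tu$ in (2.1), we get $\langle v,uv\rangle=0$ for all $v$. Multiplication by $u$ is thus skew-symmetric and nilpotent, so $u=0$.

The algebra is therefore a product of copies of $\mathbf R$ and $\mathbf C$. A factor $\mathbf C$ contradicts (2.1), with $v=1$ and $u=\sqrt{-1}$ in that factor. So there is a basis of primitive idempotents $e_i$. For $v=\sum v_ie_i$ and $u=e_i$, (2.1) reads $v_i\langle v,e_i\rangle\ge0$. These two linear forms in $v$ are then proportional, so the $e_i$ are orthogonal. ∎

**Proposition 2.4.** *If $U_4$ contains $r$ algebraically independent forms, then in suitable orthonormal coordinates $y_i^d\in U_d$ for all $i$ and $1\le d\le4$.*

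*Proof.* We have $\nabla(\partial_vQ)(v)=3\nabla Q(v)$ for $Q\in U_4$. By Lemma 1.1, $\gamma_v$ is therefore surjective on $U_3$ as well, for generic $v$. Lemmas 2.2 and 2.3 show that $U_3$ is spanned by the $y_i^3$. Then $U_4$ lies in the span of the $y_i^4$, and it has dimension $r$. The rest follows from Lemma 1.1. ∎

## 3. Construction of quadratic integrals

We now choose the forms $P_a$ so that
$$H_0=\sum_iE_i,\qquad E_i=\tfrac12p_i^2+f_i(y_i).$$
Two cases will be needed:

- **(a)** $f_i=h_iy_i^3+h_i'y_i^4$ for all $i$;
- **(b)** $r=2$, $f_1=h_1y_1^2+h_2y_1^3$, $f_2=h_3y_2$.

Put $X=\{\cdot,H_0\}$ and $B=\mathbf R[E,h]$, and let $R^+$ be the part of $R$ that is even in $p$. Then $R$ is a free $B$-module with basis $y^\beta p^\delta$, $\delta\in\{0,1\}^r$. At a complex point $(E,h)$ it specializes to
$$A=\bigotimes A_i,\qquad A_i=\mathbf C[y_i,p_i]/(\tfrac12p_i^2+f_i-E_i),$$
and $X$ to a sum of derivations $X_i$ of the $A_i$.

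**Lemma 3.1.** *Suppose that $d_i=\deg f_i\ge3$ for all $i$. Filter $A$ by giving $y_i$ the weight $2/(d_i-2)$ and $p_i$ the weight $d_i/(d_i-2)$. Then $X$ raises the weight of every non-constant element by exactly one. In particular, $\ker X=\mathbf C$ and $1\notin XA$.*

*Proof.* The associated graded ring is the coordinate ring of a product of reduced curves $\frac12p_i^2+a_iy_i^{d_i}=0$. Each branch has a parametrization $y_i=c_it_i^{-2/(d_i-2)}$, $p_i=dy_i/dt_i$, and $X$ induces $\sum\partial/\partial t_i$. A homogeneous element of positive weight tends to zero along $t+s(1,\dots,1)$ as $s\to\infty$. If the derivation annihilates it, it vanishes on every component. ∎

We shall also use the following consequence. Let $\deg f_1=3$, and consider $X_1+\kappa\,\partial/\partial z$ on $A_1[z]$, where $\kappa\ne0$. Comparing the two highest coefficients in $z$, we get:

$(*)$ *The kernel of $X_1+\kappa\,\partial/\partial z$ is $\mathbf C$, and its image meets $A_1$ in $X_1A_1+\mathbf C$.*

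**Lemma 3.2.** *In the cases (a) and (b), the kernel of $X$ on $R^+$ is $B$. If $0\ne D\in B$, $O\in R$ and $DO\in XR^+$, then $O\in XR^+$. In the case (a), the kernel of $X$ on all of $R$ is $B$.*

*Proof.* We claim that, for $(E,h)$ outside an algebraic set of codimension two, every even element of $A$ annihilated by $X$ is constant. In the case (a) this follows from Lemma 3.1, and evenness is not needed. In the case (b) there are three possibilities.

- If $h_2h_3\ne0$, then $A=A_1[p_2]$, and $(*)$ applies.
- If $h_3=0$ and $h_2E_2\ne0$, then $A$ is a product of two copies of $A_1[y_2]$, interchanged by $p\mapsto-p$. Apply $(*)$ to each.
- If $h_2=0$ and $h_1h_3\ne0$, then $X_1$ is diagonalizable on $A_1$ with kernel $\mathbf C$, while $X_2$ is locally nilpotent on $A_2$ with kernel $\mathbf C$. So $\ker X=\mathbf C$.

This proves the claim, and with it the assertions on kernels.

For the remaining assertion we may assume that $D$ is irreducible. Let $Xu=DO$ with $u\in R^+$. By the claim, the coefficient in $u$ of each basis element other than $1$ vanishes on a dense subset of $\{D=0\}$. Hence $u=b+Du'$ with $b\in B$ and $u'\in R^+$, and $O=Xu'$. ∎

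Let $\mathcal S_x$ be the space of formal Killing tensors $K$ of degree two at $x$ which satisfy $d(K\,dV)=0$ for all $V\in\mathcal V$.

**Proposition 3.3.** *Let $x_0$ be good, and suppose that the spaces $U_d(x_0)$ contain the forms appearing in (a), or those appearing in (b). Then for each $i$ there is $K_i\in\mathcal S_{x_0}$ whose value at $x_0$ is the orthogonal projection to the $i$-th axis.*

*Proof.* The even and odd parts of an integral of (1.1) are integrals, and the square of an odd one is even. By Lemma 1.3 we therefore have integrals $G_1,\dots,G_r\in R^+[[\epsilon]]$ whose constant terms have independent differentials.

We construct integrals $I_i=E_i+O(\epsilon)$ in $R^+[[\epsilon]]$ order by order. Suppose that
$$\{I_i,H\}=\epsilon^kO_i+O(\epsilon^{k+1})$$
for all $i$, with $k\ge1$. There are polynomials $\Phi_j$ such that
$$G_j=\Phi_j(I,h,\epsilon)+\epsilon^kS_j,\qquad S_j\in R^+[[\epsilon]].$$
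Indeed, if the remainder has order less than $k$, its leading coefficient lies in $\ker X\cap R^+=B$, and can be absorbed in $\Phi_j$. The coefficient of $\epsilon^k$ in $\{G_j,H\}=0$ gives
$$\sum_i\frac{\partial\Phi_j}{\partial E_i}(E,h,0)\,O_i\in XR^+.\tag{3.1}$$
The determinant of this system is a non-zero element of $B$. By Lemma 3.2, $O_i=Xu_i$ with $u_i\in R^+$. Replacing $I_i$ by $I_i-\epsilon^ku_i$ completes the step.

Now $H$ is homogeneous for two gradings, with the following degrees.

| | $y$ | $p$ | $h_a$ | $\epsilon$ | $H$ and $E_i$ |
|---|---|---|---|---|---|
| first | $0$ | $1$ | $2$ | $0$ | $2$ |
| second | $1$ | $0$ | $-e_a$ | $-1$ | $0$ |

The bracket is homogeneous too. So the component of $I_i$ of bidegree $(2,0)$ is an integral with constant term $E_i$. It has the form
$$\tfrac12\sum K_i^{kl}(\epsilon y)p_kp_l+\sum h_a\epsilon^{-e_a}W_{ia}(\epsilon y)$$
with formal power series $K_i^{kl}$ and $W_{ia}$. That it is an integral means that $K_i$ is a formal Killing tensor and $K_i\,dV_a=dW_{ia}$. ∎

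**Lemma 3.4.** *For $x$ in an open dense set $N^1\subset N^0$, each element of $\mathcal S_x$ is the Taylor series of a smooth solution of the same equations.*

*Proof.* By (C), the solutions are the parallel sections of a connection that satisfy some linear equations in each fibre. The space $\mathcal S_x$ is the common kernel at $x$ of the curvature, of these equations, and of all their covariant derivatives. Its dimension is upper semicontinuous, hence locally constant on an open dense set. There $\mathcal S$ is a parallel subbundle on which the curvature vanishes. ∎

**Theorem 3.5.** *Let $\mathcal V$ be an integrable family. If $U_4(x)$ contains $r$ algebraically independent forms for all $x$ in a dense set, then $\mathcal V$ is separable.*

*Proof.* The condition on $U_4$ is open in $N^0$, so it holds on an open dense set. Take a good point $x_0\in N^1$ in that set. Propositions 2.4 and 3.3 and Lemma 3.4 give pointwise independent Killing tensors $K_1,\dots,K_r$ near $x_0$, and functions $W_i$ depending linearly on $V$, with $K_i\,dV=dW_i$.

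Let $x$ be a good point near $x_0$. If $dV(x)=0$, the equation $d(K_i\,dV)=0$ says that $K_i(x)$ commutes with $\operatorname{Hess}V(x)$. By Proposition 2.4, all the $K_i(x)$ are then diagonal in one orthonormal basis.

The bracket of two of the integrals $\frac12K_i(p,p)+W_i$ is an odd integral. If its Taylor series at $x$ were non-zero, the substitution (1.1) at $x$, in the case (a), would give a non-zero odd element of $\ker X$. This contradicts Lemma 3.2.

Since good points are dense, the $K_i$ are simultaneously diagonalizable and in involution throughout a neighborhood of $x_0$. Replace one of them by the identity and apply (D). The points $x_0$ so obtained are dense. ∎

## 4. The case where $r=2$

**Lemma 4.1.** *Suppose that at a good point $\dim U_1=2$ and $\dim U_2=3$. Then every $P\in U_3$ is the cube of a linear form.*

*Proof.* We write $(x,y)$ for orthonormal coordinates. Consider a critical point of $P$ on the unit circle at which $P\ne0$. After a rotation and multiplication of $P$ by a constant, we have
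$$P=\tfrac13x^3+\tfrac12\lambda xy^2+cy^3.$$
By Lemma 2.1, $6\lambda=\nu(\nu+1)$ with $\nu\ge0$. Take an irrational $\mu>\nu$. By Proposition 1.4, (A) applies to the potential
$$P-2x^2-\tfrac12\mu^2y^2+\alpha y.$$

For $\alpha=0$ there is the solution $x=x_0(t)=6/\cosh^2t$, $y=0$. It is defined on $\mathbf C/i\pi\mathbf Z$ with the point $i\pi/2$ removed. Put $s=t-i\pi/2$. The normal variational equation is
$$\ddot\psi=\left(\mu^2+\frac{\nu(\nu+1)}{\sinh^2s}\right)\psi.\tag{4.1}$$
Let $M_\pm$ be the monodromies along $t\mapsto t+i\pi$ near $\operatorname{Re}t=\pm\infty$, and $M_0$ the monodromy around $s=0$. On the solutions of (4.1), $M_\pm$ have the eigenvalues $\zeta^{\pm1}$, where $\zeta=e^{i\pi\mu}$ is not a root of unity. The other eigenvalues of $M_\pm$ on the first variational equation are $1$.

By (A), for some $k\ge1$ the elements $M_+^k$ and $M_-^k$ commute. Moreover, $M_-^k$ commutes with $M_0$ whenever $M_0$ is unipotent.

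(i) *The number $\nu$ is an integer.* The solution
$$e^{-\mu t}\,{}_2F_1\big(-\nu,\nu+1;1+\mu;\tfrac12(1-\tanh t)\big)$$
is an eigenvector of $M_+$. By Gauss's connection formula, its components along the eigenvectors of $M_-$ are
$$\frac{\Gamma(1+\mu)\Gamma(\mu)}{\Gamma(1+\mu+\nu)\Gamma(\mu-\nu)},\qquad\frac{\Gamma(1+\mu)\Gamma(-\mu)}{\Gamma(-\nu)\Gamma(1+\nu)}.$$
If $\nu\notin\mathbf Z$, both are non-zero, and $M_+^k$, $M_-^k$ do not commute.

From now on $\nu$ is an integer. Then all solutions of (4.1) are meromorphic, and $M_0$ is unipotent.

(ii) *We have $\nu\ne1,3$.* In these cases (4.1) has a solution with non-zero residue at $s=0$, namely $s^{-1}+\cdots$ or $s^{-3}+\frac1{10}(4-\mu^2)s^{-1}+\cdots$. Varying $\alpha$ adds the term $-1$ to the right-hand side of (4.1). The resulting equation has a solution $\eta$ fixed by $M_-$. By variation of constants, $M_0\eta=\eta+w$ with a non-zero solution $w$ of (4.1). Commutation gives $M_-^kw=w$, which is impossible.

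(iii) *We cannot have $\nu=2$ and $c=0$.* Suppose otherwise. Let $\psi$ be a solution of (4.1) with $M_-\psi=\zeta\psi$. It is neither even nor odd in $s$, so
$$\psi=as^{-2}(1+\cdots)+bs^3(1+\cdots),\qquad ab\ne0,$$
where the dots denote even terms. Consider the 3-jet of a curve of solutions
$$C(\epsilon):\qquad x=x_0+\epsilon^2x_2,\quad y=\epsilon\psi+\epsilon^3y_3.$$
The equations are
$$\ddot x_2=(4-2x_0)x_2-\tfrac12\psi^2,\qquad\ddot y_3=(\mu^2-x_0)y_3-x_2\psi.$$
Since $\zeta^2$ and $\zeta^3$ are not eigenvalues of $M_-$ on the first variational equation, we can choose $x_2,y_3$ so that $M_-C(\epsilon)=C(\zeta\epsilon)$.

The homogeneous equation for $x_2$ has the solutions $\dot x_0$ and $s^4+\cdots$. Their products with $\psi^2$ have no residue, because $\dot x_0\psi^2$ is the derivative of $(x_0-\mu^2)\psi^2+\dot\psi^2$. So $x_2$ is meromorphic at $s=0$.

The even and odd parts of $\psi^2$ begin with $a^2s^{-4}$ and $2abs$. Modulo $\dot x_0$, those of $x_2$ therefore begin with $\frac1{12}a^2s^{-2}$ and $\frac16abs^3$. Consequently
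$$\operatorname{Res}_{s=0}x_2\psi^2=\tfrac13a^3b\ne0.$$
Hence $M_0C(\epsilon)=C(\epsilon)+\epsilon^3w$ with a non-zero solution $w$ of (4.1). Commutation gives $M_-^kw=\zeta^{3k}w$, which is impossible.

Now let $P\ne0$, and take the maximum point of $P$ on the circle. There $\lambda\le1$, and $c=0$ if $\lambda=1$. By (i)–(iii), $\lambda=0$. If $c\ne0$, the direction $(1,1/(3c))$ is critical with $\lambda=2$, that is, $\nu=3$. This contradicts (ii). So $c=0$. ∎

**Lemma 4.2.** *Suppose that $\dim U_1=1$ and $U_3\ne0$ on an open subset of $N^0$. Then $\mathcal V$ is separable there.*

*Proof.* In suitable orthogonal coordinates,
$$T+V=\tfrac12(ap_1^2+bp_2^2)+V(x_1)$$
for all $V\in\mathcal V$. It suffices to prove that $\partial_2a=0$ and $\partial_1\partial_2\log b=0$ at good points. At such a point, reparametrize $x_1$ and $x_2$ separately so that $a(0)=1$ and $b(0,x_2)=1$.

We use (1.1) with $f_1=h_1y_1+h_2y_1^2+h_3y_1^3$ and $f_2=0$. For generic values of $(E_1,p_2,h)$, the operator $X$ is the one in $(*)$ with $z=y_2$. Hence its kernel on $R$ is $\mathbf R[H_0,p_2,h]$.

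Suppose that $\partial H/\partial y_2=\epsilon^kO+O(\epsilon^{k+1})$. Repeat the derivation of (3.1), with $R$ in place of $R^+$ and with $H,p_2$ in place of the $I_i$. We get $DO\in XR$ for some non-zero $D\in\mathbf R[H_0,p_2,h]$. If $O$ does not involve $y_2$, then $(*)$ shows that $O\in X_1A_1+\mathbf C$ for generic $(E_1,p_2,h)$.

By Lemma 3.1, $y_1\notin X_1A_1+\mathbf C$. If we translate $y_1$ so that $h_2=0$, then
$$X_1(y_1p_1)=\tfrac52p_1^2+2h_1y_1+\text{const}.$$
So generically $p_1^2\notin X_1A_1+\mathbf C$ as well.

For $k=1$ we have $O=\frac12\partial_2a(0)\,p_1^2$. Hence $\partial_2a$ vanishes at good points, and so identically. We can then take $k=2$, with $O=\frac12\partial_1\partial_2b(0)\,y_1p_2^2$. This gives the second condition. ∎

**Theorem 4.3.** *Let $r=2$. An integrable family whose restriction to every non-empty open set has dimension at least seven is separable.*

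*Proof.* Since $1+2+3<7$, Lemma 1.1 shows that $U_3\ne0$, and hence $U_1\ne0$, on $N^0$. By Lemma 4.2 we may assume that $\dim U_1=2$. We claim that at a good point $U_3$ contains a non-zero cube.

If $\dim U_2=3$, this is Lemma 4.1. Otherwise $U_2$ is annihilated by a non-zero constant coefficient operator $q(\partial)$, homogeneous of order two. So is $U_3$, by Lemma 1.1. The forms of degree $3$, and those of degree $4$, annihilated by $q(\partial)$ make up two-dimensional spaces.

Suppose that $\dim U_3=2$. Two non-proportional binary forms of the same degree are algebraically independent. So Lemma 2.3 applies, with $W$ the quartics annihilated by $q(\partial)$.

Suppose that $\dim U_3=1$. Since $1+2+2+1<7$, there is a non-zero $Q\in U_4$. Its two partial derivatives are proportional, so it is a multiple of a fourth power. This proves the claim.

We are thus in the case (b) of Section 3. Near every good point of $N^1$, Proposition 3.3 and Lemma 3.4 give a Killing tensor $K$ with distinct eigenvalues such that $d(K\,dV)=0$ for all $V\in\mathcal V$. Apply (D). ∎

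## 5. Toric bundles

Let $F$ be a smooth projective toric variety of complex dimension $r\ge2$, with compact torus $\mathbf T$. Let $v_1,\dots,v_m$ belong to the integral lattice of $\mathbf T$. Put
$$M=\big((S^3)^m\times F\big)/U(1)^m,$$
where the $a$-th circle acts on the $a$-th sphere by the Hopf action and on $F$ through $v_a$. This is a toric variety fibred over $(\mathbf CP^1)^m$, and $G=SU(2)^m\times\mathbf T$ acts on it holomorphically.

Let $g$ be a $G$-invariant Kähler metric, and $x:M\to\Delta$ the moment map of $\mathbf T$. The principal isotropy group acts on the $m$ horizontal planes by distinct non-trivial characters. So over the interior $\Delta^0$ the metric has the generalized Calabi form ([2], [9])
$$g=\sum g_{ij}dx^idx^j+\sum g^{ij}\theta_i\theta_j+\sum_a\ell_ag_a.$$
Here $(g_{ij})$ is the Hessian of a convex function on $\Delta^0$, the $\theta_i$ are connection forms, and the $g_a$ are round metrics. The functions $\ell_a=t_a+\langle v_a,x\rangle$ are positive on $\Delta$.

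The energy function is
$$T+V_c+\sum_a\frac{h_a}{\ell_a},\qquad V_c=\tfrac12\sum g_{ij}c^ic^j.\tag{5.1}$$
Here $T$ is the kinetic energy of $(\Delta^0,g_{ij})$, $c$ is the momentum of $\mathbf T$, and $h_a$ is the $g_a$-energy of the $a$-th horizontal component. The functions $c$ and $h_a$ are $G$-invariant functions of the momentum map $J$ of $G$. The $G$-orbits over $\Delta^0$ are the fibres of $(x,p,c,h)$.

**Lemma 5.1.** *If the geodesic flow of $g$ is integrable, then for some $c$ the functions $1,V_c,1/\ell_1,\dots,1/\ell_m$ span an integrable family on $\Delta^0$.*

*Proof.* By (C), the integrals of degree at most $D$ form a finite-dimensional $G$-module $W$. For large $D$ it contains the given integrals and the components of $J$. Let $\Phi:T^*M\to W^*$ be the evaluation map, and let $I$ be its composition with a finite set of generators of the $G$-invariant polynomials on $W^*$. The components of $I$ are invariant integrals. They restrict to integrals of (5.1) on $T^*\Delta^0$ for each value of $(c,h)$.

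On an open dense invariant set, $\Phi$ and $I$ have locally constant rank and $\ker d\Phi$ is isotropic. Invariants separate the orbits of a compact group, so $\Phi$ maps each level set of $I$ into one orbit. Thus at a point $z$ of this set,
$$\ker dI\subset\mathfrak g\cdot z+\ker d\Phi.$$

Write $z=(z',\lambda)$, with $z'\in T^*\Delta^0$ and $\lambda$ a covector of the principal orbit. Let $w_1,w_2$ be tangent to $T^*\Delta^0$ and lie in $\ker dI$. There are $Y_i\in\mathfrak g$ with $(w_i,Y_i\lambda)\in\ker d\Phi$. Then $dJ(Y_1\lambda)=0$, so the symplectic form vanishes on the pair $Y_1\lambda,Y_2\lambda$. By isotropy, it vanishes on the pair $w_1,w_2$.

By the Kuratowski–Ulam theorem there is therefore a $c$ such that (5.1) is integrable for a residual set of $h\in\mathbf R_{>0}^m$. Integrability is preserved when the potential is multiplied by a positive number or a constant is added. This gives a non-meagre subset of the span. ∎

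Let $\mathbf P\cong\mathbf CP^r$ be the projective space of complex affine functions on $\Delta$. Put $\ell_0=1$ and $S=\{[\ell_0],\dots,[\ell_m]\}\subset\mathbf P$. Let $U_d^0(x)$ be the spaces of leading forms of the span of the $1/\ell_a$ $(0\le a\le m)$.

For $x\in\Delta^0$, let $\Pi_x$ be the hyperplane $\ell(x)=0$, and use $u=d\ell/\ell(x)$ as an affine coordinate on its complement. The function $1/\ell_a$ at $x+y$ is a constant multiple of $1/(1+\langle u_a,y\rangle)$. Therefore
$$U_d^0(x)=\Big\{\sum_a\kappa_a\langle u_a,y\rangle^d\ \Big|\ \sum_a\kappa_aC(u_a)=0\text{ whenever }\deg C<d\Big\}.\tag{5.2}$$

**Lemma 5.2.** *Suppose that $m\ge r4^r$ and that any $r+1$ of $\ell_0,\dots,\ell_m$ are linearly independent. Then for generic $x$, the space $U_4^0(x)$ contains $r$ algebraically independent forms.*

*Proof.* By Bézout's theorem [7], the intersection of all quartics through $S$ has at most $4^r$ irreducible components. One of them, say $Z$, contains $r+1$ points of $S$, and so spans $\mathbf P$. For generic $x$, the set $Z\cap\Pi_x$ then spans $\Pi_x$ ([10], Proposition 18.10). Choose $r$ points of it that span $\Pi_x$, and a vector $v$ such that $\langle d\ell,v\rangle\ne0$ at each of them.

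Let $w$ annihilate the image of $\gamma_v$ on $U_4^0(x)$. By (5.2), $\langle u,v\rangle^3\langle u,w\rangle$ agrees on $S$ with a polynomial of degree at most three. So a quartic of the form
$$\langle d\ell,v\rangle^3\langle d\ell,w\rangle-\ell(x)C(\ell)$$
vanishes on $S$, hence on $Z$. It follows that $\langle d\ell,w\rangle=0$ at the $r$ chosen points, so $w=0$. ∎

Suppose now that the $1/\ell_a$ separate in coordinates $\xi$. For an affine function $\ell$, (0.2) gives
$$\ell^3L_{ij}(1/\ell)=2\,\partial_i\ell\,\partial_j\ell-\ell\,L_{ij}\ell=:q_{ij}(\ell).\tag{5.3}$$
At each point $x$, this is a non-zero quadric on $\mathbf P$ that contains $S$.

**Theorem 5.3.** *Under the assumptions of Lemma 5.2, suppose that the geodesic flow of $g$ is integrable. Then $S$ lies on a rational normal curve. Moreover, each point of an open dense subset of $M$ has a neighborhood carrying $r+m$ hermitian quadratic integrals that are in involution, pointwise independent and simultaneously normalizable, and include the energy. That is, $g$ is locally Kähler–Liouville there.*

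*Proof.* By Lemmas 5.1 and 5.2 and Theorem 3.5, there are separating coordinates $\xi$ near generic points of $\Delta^0$. Let $y_i=d\xi_i$. By (0.2), $U_d^0$ lies in the span of the $y_i^d$ for $d\ge2$. Equality holds for $d=4$, and hence for $d=2$ by Lemma 1.1. So by (5.2), $S$ imposes exactly $2r+1$ conditions on quadrics. Castelnuovo's lemma ([8], Chapter 4, §3) says that $2r+3$ or more points in general position with this property lie on a rational normal curve.

By (5.2), the inclusion $y_j^2\in U_2^0(x)$ also has the following consequence. If a quadric contains $S$, then its restriction to $\Pi_x$, written in the coordinates $\partial_1\ell,\dots,\partial_r\ell$, has no term $(\partial_j\ell)^2$.

We apply this to the derivative $\partial_kq_{ij}$, which also contains $S$. Write $\partial_k\partial_i\ell=\sum_s\Gamma_{ki}^s\partial_s\ell$, where the $\Gamma$ are the Christoffel symbols of the flat affine connection of $\Delta$. For $i,k\ne j$, the coefficient of $(\partial_j\ell)^2$ in $\partial_kq_{ij}|_{\Pi_x}$ is $2\Gamma_{ki}^j$. So these symbols vanish, and the hypersurfaces $\xi_j=\text{const}$ are pieces of affine hyperplanes. Thus $d\xi_i=\psi_i/D_i$, where the $D_i$ are functions and the affine components of the covector $\psi_i$ depend only on $\xi_i$.

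From now on, $g_{ii}$ denotes the components of the metric of $\Delta^0$ in the coordinates $\xi$. This metric is a Hessian, so for every constant vector $c$ the form
$$g(c,\cdot)=\sum_i\frac{g_{ii}}{D_i}\,\psi_i(c)\,d\xi_i$$
is closed. Since the $\psi_i$ are linearly independent, $g_{ii}/D_i$ depends only on $\xi_i$. So $c_i=g(c,\partial_i)$ depends only on $\xi_i$ and $c$, and $V_c=\frac12\sum g^{ii}c_i^2$.

Write $1/\ell_a=\sum_ig^{ii}f_{ai}(\xi_i)$. Then (0.1) gives the commuting integrals
$$F_j=\sum_i\varphi^{ji}\Big(\tfrac12(p_i^2+c_i^2)+\sum_ah_af_{ai}(\xi_i)\Big).$$
Up to sign, $c_i$ is the momentum of the vector obtained from $\partial_i$ by the complex structure. Hence $F_1,\dots,F_r,h_1,\dots,h_m$ have all the stated properties. ∎

**Theorem 5.4.** *Let $r=2$ and $m=6$, and let $v_1,\dots,v_6$ be*
$$(1,0),\ (1,3),\ (-1,1),\ (-1,-1),\ (1,-3),\ (0,1).$$
*Then no $G$-invariant Kähler metric on $M$ has an integrable geodesic flow. If $F=\mathbf CP^2$, some $G$-invariant Hermitian metric on $M$ has a Liouville integrable geodesic flow with integrals of degree at most two.*

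*Proof.* Suppose that such a Kähler metric exists. The $v_a$ are pairwise independent, so the seven functions $1/\ell_a$ $(0\le a\le6)$ are independent on every open set. By Lemma 5.1, Theorem 4.3 and (5.3), $S$ lies on a real conic.

To get a contradiction we use only $\ell_0,\dots,\ell_5$. Among the ten vectors $\pm v_1,\dots,\pm v_5$, taken in circular order, the signs alternate.

Suppose that the conic is singular. It then consists of real lines, and a line through $[1]$ contains at most one other point of $S$. So four of $[\ell_1],\dots,[\ell_5]$ lie on a line not through $[1]$. These four functions have a common zero $z$. For $x\in\Delta$ they satisfy $\langle v_a,x-z\rangle>0$. But an open half-plane contains at most three of $v_1,\dots,v_5$.

Suppose that the conic is smooth. Then there are affine coordinates $\sigma_1,\sigma_2$ and real numbers $\eta_a$, $s_a\ne0$ with
$$\ell_a=s_a(\eta_a^2+\eta_a\sigma_1+\sigma_2),\qquad v_a=s_a(\eta_a\,d\sigma_1+d\sigma_2).$$
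The vectors $\eta\,d\sigma_1+d\sigma_2$ sweep out the directions of an open half-plane monotonically. So the signs of $s_1,\dots,s_5$ alternate when arranged by increasing $\eta_a$. Since all the $\ell_a$ are positive at a point of $\Delta$, a quadratic polynomial in $\eta$ changes sign four times. This is impossible.

For the last assertion, take the Fubini–Study metric on the fibre and replace each $\ell_a$ by $1$. The resulting metric is Hermitian. The following sixteen functions are independent integrals in involution:

- the six functions $h_a$;
- the eight momenta of a maximal torus of $G$;
- the two $\mathbf T$-invariant quadratic integrals of $\mathbf CP^2$, including its energy, that are listed in the Introduction of [14]. ∎

## References

1. S. I. Agafonov and V. S. Matveev, *Integrable geodesic flows with simultaneously diagonalisable quadratic integrals*, arXiv:2403.14319.
2. V. Apostolov, D. Calderbank, P. Gauduchon and C. Tønnesen-Friedman, *Hamiltonian 2-forms in Kähler geometry, II*, J. Differential Geom. 68 (2004), 277–345.
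3. M. Ayoul and N. T. Zung, *Galoisian obstructions to non-Hamiltonian integrability*, C. R. Math. 348 (2010), 1323–1326.
4. S. Benenti, *Separability in Riemannian manifolds*, SIGMA 12 (2016), 013.
5. X. Chen and X. Jiang, *A proof of the analytic entropy conjecture*, arXiv:2610.14065.
6. S. S. Chern and P. Griffiths, *Abel's theorem and webs*, Jahresber. Deutsch. Math.-Verein. 80 (1978), 13–110.
7. W. Fulton, *Intersection Theory*, Springer, 1984.
8. P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.
9. V. Guillemin, *Kaehler structures on toric varieties*, J. Differential Geom. 40 (1994), 285–309.
10. J. Harris, *Algebraic Geometry: A First Course*, Springer, 1992.
11. J. Hietarinta, *Direct methods for the search of the second invariant*, Phys. Rep. 147 (1987), 87–154.
12. V. I. Inozemtsev, *Lax representation with spectral parameter on a torus for integrable particle systems*, Lett. Math. Phys. 17 (1989), 11–17.
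13. E. G. Kalnins and W. Miller, *Killing tensors and variable separation for Hamilton–Jacobi and Helmholtz equations*, SIAM J. Math. Anal. 11 (1980), 1011–1026.
14. K. Kiyohara, *On a class of Kähler manifolds whose geodesic flows are integrable*, arXiv:dg-ga/9509004.
15. K. Kiyohara, *Two-dimensional geodesic flows having first integrals of higher degree*, Math. Ann. 320 (2001), 487–505.
16. F. Liu, X. Liu and X. Zhang, *Analytic Liouville integrable geodesic flow has zero entropy*, arXiv:2610.16640.
17. A. J. Maciejewski and M. Przybylska, *All meromorphically integrable 2D Hamiltonian systems with homogeneous potential of degree 3*, Phys. Lett. A 327 (2004), 461–473.
18. J. J. Morales-Ruiz and J.-P. Ramis, *A note on the non-integrability of some Hamiltonian systems with a homogeneous potential*, Methods Appl. Anal. 8 (2001), 113–120.
19. J. J. Morales-Ruiz, J.-P. Ramis and C. Simó, *Integrability of Hamiltonian systems and differential Galois groups of higher variational equations*, Ann. Sci. École Norm. Sup. 40 (2007), 845–884.
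20. T. Oshima, *Completely integrable systems associated with classical root systems*, SIGMA 3 (2007), 061.
21. H. Yoshida, *A criterion for the non-existence of an additional integral in Hamiltonian systems with a homogeneous potential*, Physica D 29 (1987), 128–142.
22. S. L. Ziglin, *Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics, I*, Funct. Anal. Appl. 16 (1982), 181–189.
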